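\documentclass{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\MGIG}{\mathrm{MGIG}}

\begin{document}
\title[A short proof of the characterization of GIG random matrices]{A short proof of the characterization of GIG random matrices\\ by the extended Matsumoto-Yor property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Letac, Piccioni and Weso{\l}owski, \cite{LPW}, characterized the matrix GIG laws by the independence property of a Yang-Baxter map on pairs of positive definite matrices. We give a short, self-contained proof of their theorem. Differentiating the equation for the log-densities along the level sets of two invariants of the map produces two linear identities. Expanding these to first order at the vertex of the cone determines all solutions. The univariate characterization is not used. In two short appendices we remove the smoothness assumption on the densities and derive the Yang-Baxter equation from the invariants.
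\end{abstract}

\maketitle

\section{{\bf INTRODUCTION}}

Fix $r\ge1$. Let $\Omega$ be the space of real symmetric $r\times r$ matrices, equipped with $\langle x,y\rangle=\mathrm{tr}(xy)$, and let $\Omega_+\subset\Omega$ be the positive definite cone. For $\lambda\in\mathbb R$ and $a,b\in\Omega_+$, the matrix generalized inverse Gaussian law $\MGIG(\lambda,a,b)$ has density
$$
f(x)\propto(\det x)^{\lambda-\frac{r+1}2}\,e^{-\langle a,x\rangle-\langle b,x^{-1}\rangle},\qquad x\in\Omega_+.
$$
We keep this symbol for $b=0$ (Wishart) and $a=0$ (inverse Wishart) whenever the right hand side is integrable. For $\alpha,\beta\ge0$ and $x,y\in\Omega_+$ put
\begin{equation}\label{phi}
\phi^{(\alpha,\beta)}(x,y)=\left(y(I+\alpha xy)^{-1}(I+\beta xy),\;x(I+\beta yx)^{-1}(I+\alpha yx)\right).
\end{equation}

For $r=1$ and $(\alpha,\beta)=(1,0)$ this is, after inverting the second coordinates, the map which Matsumoto and Yor, \cite{MY}, found to preserve the independence of GIG and gamma variables. Croydon and Sasada, \cite{CS}, obtained the corresponding property for general $(\alpha,\beta)$ in their work on the discrete Korteweg-de Vries equation, and Sasada and Uozumi, \cite{SU}, related it to Yang-Baxter maps. The univariate converse was proved in \cite{BN} for smooth densities and in \cite{LW24} in general. The latter paper also introduced the matrix map \eqref{phi} and showed that it preserves the independence of suitable MGIG matrices. The matrix converse is the main theorem of \cite{LPW}:

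\begin{theorem}[\cite{LPW}]\label{main}
Let $\alpha,\beta\ge0$ be distinct. Suppose that $X$ and $Y$ are independent and have strictly positive, twice differentiable densities on $\Omega_+$, and that the components of $(U,V)=\phi^{(\alpha,\beta)}(X,Y)$ are independent too. Then, for some $\lambda\in\mathbb R$ and $a,b\in\Omega_+$,
\begin{align*}
(X,Y)&\sim\MGIG(\lambda,\alpha a,b)\otimes\MGIG(\lambda,\beta b,a),\\
(U,V)&\sim\MGIG(\lambda,\alpha b,a)\otimes\MGIG(\lambda,\beta a,b).
\end{align*}
\end{theorem}

This is Theorem 1.2 of \cite{LPW}, where the independence of $U$ and $V$ is understood. Inverting $Y$ and $V$ turns it into Theorem 2.1 of that paper. The proof given there restricts the equation for the log-densities to rays and applies the univariate theorem of \cite{LW24} on each ray. This leaves seven unknown functions on $\Omega_+$, which are then found from four further functional equations.

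Our aim is a direct proof, and it is given in Section 2. It needs only calculus and linear algebra, and it treats all $r$, $\alpha$, $\beta$ at once, including $r=1$ and $\alpha\beta=0$. Its core is the pair of identities \eqref{one}, \eqref{two}. As $x\to0$, their terms of order zero give $a$ and $b$, and their terms of order one give $\lambda$.

The argument has two by-products, neither of which is needed for Theorem \ref{main}. The first answers part of the second open problem in \cite{LPW}. The second is the other result of that paper.

\begin{theorem}\label{meas}
Theorem \ref{main} remains true if the densities of $X$ and $Y$ are only assumed to be positive almost everywhere on $\Omega_+$.
\end{theorem}

\begin{theorem}[\cite{LPW}]\label{YB}
For $\alpha,\beta,\gamma\ge0$ let $F_{12}$, $F_{13}$, $F_{23}$ act on the indicated coordinates of $\Omega_+^3$ as $\phi^{(\alpha,\beta)}$, $\phi^{(\alpha,\gamma)}$, $\phi^{(\beta,\gamma)}$, respectively. Then $F_{12}\circ F_{13}\circ F_{23}=F_{23}\circ F_{13}\circ F_{12}$.
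\end{theorem}

They are proved in Appendices A and B.

\section{{\bf CHARACTERIZATION AND ITS PROOF}}

We write $\phi=\phi^{(\alpha,\beta)}$, $(u,v)=\phi(x,y)$ and $\delta=\alpha-\beta\neq0$. The words \emph{by symmetry} refer to the exchange $(x,u,\alpha)\leftrightarrow(y,v,\beta)$, which leaves \eqref{phi} unchanged. We will deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{fe}
Let $g_X,g_Y,g_U,g_V:\Omega_+\to\mathbb R$ be twice differentiable and satisfy
\begin{equation}\label{eq}
g_X(x)+g_Y(y)=g_U(u)+g_V(v),\qquad x,y\in\Omega_+.
\end{equation}
Then there are $\kappa\in\mathbb R$ and $a,b\in\Omega$ such that, up to additive constants,
\begin{equation}\label{sol}
\begin{aligned}
g_X(x)&=\kappa\log\det x-\alpha\langle a,x\rangle-\langle b,x^{-1}\rangle,\\
g_Y(y)&=\kappa\log\det y-\beta\langle b,y\rangle-\langle a,y^{-1}\rangle,\\
g_U(u)&=\kappa\log\det u-\alpha\langle b,u\rangle-\langle a,u^{-1}\rangle,\\
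g_V(v)&=\kappa\log\det v-\beta\langle a,v\rangle-\langle b,v^{-1}\rangle.
\end{aligned}
\end{equation}
\end{theorem}

The argument has five parts. The first leads to \eqref{eq}, the next three prove Theorem \ref{fe}, and the last returns to probability.

\subsection{Invariants of the map and the functional equation.}\label{inv}

The matrices $A=I+\alpha xy$ and $B=I+\beta xy$ commute with each other and with $xy$, and \eqref{phi} reads $u=yA^{-1}B$, $v=B^{-1}Ax$. With $p=yA^{-1}=(y^{-1}+\alpha x)^{-1}$ we have
\begin{gather}
uv=yx,\qquad vu=xy,\label{prod}\\
y^{-1}+\alpha x=p^{-1}=u^{-1}+\beta v,\qquad v^{-1}=x^{-1}-\delta p.\label{p}
\end{gather}
Indeed, \eqref{prod} is immediate, while
$$
u^{-1}+\beta v=B^{-1}A(y^{-1}+\beta x)=Ay^{-1},\qquad v^{-1}=x^{-1}(A-\delta xy)A^{-1}.
$$
By symmetry, also $x^{-1}+\beta y=v^{-1}+\alpha u$. In particular, every quadruple \eqref{sol} solves \eqref{eq}.

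With $m=y^{1/2}xy^{1/2}$ we have $u=y^{1/2}(I+\alpha m)^{-1}(I+\beta m)y^{1/2}\in\Omega_+$. By \eqref{prod}, the second component of $\phi(u,v)$ is $uB^{-1}A=y$. These two facts and their symmetric versions show that $\phi$ is an involution of $\Omega_+^2$.

To find its Jacobian, change variables in three steps, $(x,y)\to(x,p)\to(v,p)\to(v,u)$. By \eqref{p}, each step replaces one variable $w$ by $\tilde w=(w^{-1}+c)^{-1}$, where $c$ depends only on the other variable. Inversion has differential $h\mapsto-w^{-1}hw^{-1}$, hence absolute Jacobian $(\det w)^{-r-1}$, so such a step contributes $(\det\tilde w/\det w)^{r+1}$. By \eqref{prod}, the product of the three contributions is $1$.

Under the assumptions of Theorem \ref{main}, $(U,V)$ therefore has the positive, twice differentiable density $\rho=(f_X\otimes f_Y)\circ\phi$, where $f_W$ denotes the density of $W$. Independence gives $\rho(u,v)\rho(u',v')=\rho(u,v')\rho(u',v)$ almost everywhere, and so everywhere. Thus $\rho=f_U\otimes f_V$ with $f_U\propto\rho(\cdot,I)$ and $f_V\propto\rho(I,\cdot)$, and the functions $g_W=\log f_W$ satisfy the assumptions of Theorem \ref{fe}.

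\subsection{Two identities for the gradients.}

Let $(g_W)$ be as in Theorem \ref{fe}, and define differentiable maps $G_W:\Omega_+\to\Omega$ by
$$
G_W(w)=w\,\nabla g_W(w)\,w,\qquad\mbox{so that}\qquad \mathrm dg_W=-\langle G_W(w),\mathrm d(w^{-1})\rangle.
$$
Move $x^{-1}$ with velocity $h\in\Omega$, and move $y$ so that $p$ stays fixed. By \eqref{p}, the velocities of $y^{-1}$, $v^{-1}$, $u^{-1}$ are $\alpha xhx$, $h$, $\beta vhv$, respectively. Since $h$ is arbitrary, differentiating \eqref{eq} gives
\begin{equation}\label{one}
G_X(x)+\alpha\,xG_Y(y)x=G_V(v)+\beta\,vG_U(u)v.
\end{equation}
By symmetry,
\begin{equation}\label{two}
G_Y(y)+\beta\,yG_X(x)y=G_U(u)+\alpha\,uG_V(v)u.
\end{equation}

\subsection{Identification of $a$ and $b$.}

Fix $y,z\in\Omega_+$, put $x=tz$ and let $t\downarrow0$. Then
\begin{equation}\label{exp}
u=y-t\delta\,yzy+O(t^2),\qquad v=O(t).
\end{equation}
As $G_U(u)$ stays bounded, \eqref{one} gives $G_V(v)=G_X(tz)+O(t^2)$. Inserting this into \eqref{two} we obtain
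\begin{equation}\label{key}
\Lambda_t\left[G_X(tz)\right]=G_Y(y)-G_U(u)+O(t^2),\qquad\mbox{where}\quad\Lambda_t[h]=\alpha\,uhu-\beta\,yhy.
\end{equation}
The linear maps $\Lambda_t$ of $\Omega$ converge to $h\mapsto\delta\,yhy$, which is invertible because $\delta\ne0$. Hence their inverses converge too, and
$$
\lim_{t\downarrow0}G_X(tz)=\delta^{-1}\,y^{-1}\left(G_Y(y)-G_U(y)\right)y^{-1}.
$$
The left side does not depend on $y$ and the right side does not depend on $z$, so both equal a constant $b\in\Omega$. Symmetry provides a second constant $a\in\Omega$, and for all $w\in\Omega_+$
\begin{equation}\label{ab}
\begin{aligned}
\lim_{t\downarrow0}G_X(tw)&=b,&\qquad G_Y(w)-G_U(w)&=\delta\,wbw,\\
\lim_{t\downarrow0}G_Y(tw)&=a,& G_X(w)-G_V(w)&=-\delta\,waw.
\end{aligned}
\end{equation}

The solution \eqref{sol} with these $a,b$ and with $\kappa=0$ has $G_X(x)=b-\alpha xax$ and $G_Y(y)=a-\beta yby$, so it has the same two limits. Equation \eqref{eq} is linear. We may therefore subtract this solution, and it remains to prove Theorem \ref{fe} when $a=b=0$ in \eqref{ab}.

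\subsection{Identification of $\kappa$.}

Now $G_U=G_Y$ and $G_V=G_X$. Divide \eqref{key} by $t$ and use \eqref{exp}. Writing $G_Y'$ for the differential of $G_Y$, we get
\begin{equation}\label{first}
\lim_{t\downarrow0}\frac{G_X(tz)}t=y^{-1}\,G_Y'(y)[yzy]\,y^{-1},\qquad y,z\in\Omega_+.
\end{equation}
Take $z=w^{-1}$ and $y=sw$, with $w\in\Omega_+$ and $s>0$. The left side does not involve $s$, so neither does $G_Y'(sw)[w]=\frac{\mathrm d}{\mathrm ds}G_Y(sw)$. Since $G_Y(sw)\to0$ as $s\downarrow0$, it follows that $G_Y(sw)=sG_Y(w)$. By symmetry, $G_X(sw)=sG_X(w)$.

The left side of \eqref{first} is thus $G_X(z)$, while the right side is linear in $z$. So $G_X$ is the restriction of a linear map of $\Omega$, and by symmetry so is $G_Y$. Now \eqref{first} reads
$$
G_Y(yzy)=y\,G_X(z)\,y.
$$
For $y=I$ this says that $G_X=G_Y=:G$. For $z=I$ it says that $G(y^2)=ycy$, where $c=G(I)$. The last identity is polynomial in $y$, so it extends from $\Omega_+$ to $\Omega$. Applied to a reflection $y=I-2\xi\xi^T$, $|\xi|=1$, it gives $c=ycy$. Thus $c$ commutes with every $\xi\xi^T$, and $c=\kappa I$ for some $\kappa\in\mathbb R$. Consequently $G(w)=\kappa w$, that is, $\nabla g_W(w)=\kappa w^{-1}=\kappa\nabla\log\det w$ for all four $W$. This proves Theorem \ref{fe}.\qed

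\subsection{Identification of the four laws.}\label{laws}

The log-densities in Theorem \ref{main} are now given by \eqref{sol}, up to constants. Put $\lambda=\kappa+\frac{r+1}2$. It only remains to check that $a,b\in\Omega_+$. The density of $(X,Y)$ is proportional to
\begin{equation}\label{joint}
(\det x\det y)^\kappa\exp\left(-\langle a,\,y^{-1}+\alpha x\rangle-\langle b,\,x^{-1}+\beta y\rangle\right).
\end{equation}
Suppose that $a\xi=\mu\xi$ with $|\xi|=1$ and $\mu\le0$. For $t\ge0$ let $s=I+t\xi\xi^T$ and $S_t(x,y)=(sxs,s^{-1}ys^{-1})$. The map $S_t$ preserves Lebesgue measure. Composing \eqref{joint} with $S_t$ replaces $a$ by $sas=a+\mu(2t+t^2)\xi\xi^T\le a$, and $b$ by $s^{-1}bs^{-1}$, which is bounded in $t$. Hence, for a closed ball $K\subset\Omega_+^2$, the probability that $(X,Y)\in S_t(K)$ is bounded away from $0$. This is impossible, since $\xi^Tsxs\,\xi=(1+t)^2\xi^Tx\xi\to\infty$ uniformly on $K$ as $t\to\infty$. So $a\in\Omega_+$, and $b\in\Omega_+$ by symmetry. Theorem \ref{main} is proved.\qed

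\section{{\bf BIBLIOGRAPHICAL COMMENTS AND OPEN PROBLEMS}}

The closest earlier work is \cite{LPW}. Theorem \ref{main} and its reduction to an equation equivalent to \eqref{eq} come from there. That $\phi$ is a volume preserving involution was shown in \cite{LW24}, where the univariate invariants are also the starting point of a Laplace transform argument. We reproved these facts in Section \ref{inv} for completeness. For $r=1$, equation \eqref{eq} was solved under twice differentiability in \cite{BN}.

Limits along rays appear in Ko{\l}odziejek's paper \cite{Kol}, and Section 2.8 of \cite{LPW} contains a first order expansion in the same regime as \eqref{exp}. In both papers the limit is taken after a univariate theorem has split the unknown functions into homogeneous parts. What is new here is that \eqref{one} and \eqref{two} by themselves control the gradients near the vertex, so that no such splitting is needed.

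For $r=1$ and continuous positive densities, Gyotoku, \cite{Gyo}, has recently derived the characterization from Bol's bound on the rank of a planar web. That argument concerns maps of two real variables. For matrices and $(\alpha,\beta)=(1,0)$, the characterization was obtained for positive densities which are $C^2$ in \cite{LW00}, differentiable in \cite{Wes}, and continuous in \cite{Kol}. For real symmetric matrices, Theorem \ref{meas} contains these three results.

The appendices use standard tools. Passing from measurable to locally bounded and then to smooth solutions is a classical scheme for functional equations, see e.g.\ \cite{Jar}. For the link between matrix refactorization and the Yang-Baxter equation see \cite{SV}, and \cite{KK} for non-commuting variables.

Two questions raised in \cite{LPW} are close to the present argument but are not settled here.
\begin{enumerate}
\item Can the existence and positivity of densities be replaced by a non-degeneracy condition? For $r\ge2$, excluding Dirac laws is not enough, as diagonal matrices with suitable independent GIG entries show.
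\item Does the characterization hold on every irreducible symmetric cone? Identities \eqref{p}, \eqref{one} and \eqref{two} involve only inverses and the maps $h\mapsto whw$, so they have a meaning in that setting.
\end{enumerate}

\appendix

\section{{\bf Proof of Theorem \ref{meas}}}

Since $\phi$ preserves Lebesgue measure, the log-densities have finite Borel versions which satisfy \eqref{eq} almost everywhere. We show that they are limits of smooth solutions.

\subsection*{Local boundedness}
By \eqref{p} and symmetry, $u^{-1}=y^{-1}+\delta q$ with $q=(x^{-1}+\beta y)^{-1}$. Therefore
$$
D_y(v^{-1})[h]=-\delta\,py^{-1}hy^{-1}p,\qquad D_y(u^{-1})[h]=-y^{-1}hy^{-1}-\delta\beta\,qhq.
$$
Given $x_0\in\Omega_+$, both differentials are invertible at $(x_0,\varepsilon I)$ for small $\varepsilon>0$, because $q$ stays bounded as $\varepsilon\downarrow 0$. Apply the inverse function theorem to $(x,y)\mapsto(x,u)$ and $(x,y)\mapsto(x,v)$. It gives closed balls $K_0,K\subset\Omega_+$, centred at $x_0$ and $\varepsilon I$, such that for $x\in K_0$ the maps $y\mapsto u$ and $y\mapsto v$ are injective on $K$, with Jacobians bounded away from zero uniformly in $x$.

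Let $C\subset\Omega_+$ be a compact set containing $K$ and all its images under these maps, and let
$$
E_N=\{w\in C:\ |g_Y(w)|+|g_U(w)|+|g_V(w)|>N\}.
$$
The measure of $E_N$ tends to $0$. So there is $N$ such that, for every $x\in K_0$, the set of $y\in K$ with $y,u,v\notin E_N$ has positive measure. By \eqref{eq} and Fubini's theorem, $|g_X|\le3N$ almost everywhere on $K_0$. Symmetry and the fact that $\phi$ is an involution give such local bounds for the other three functions. After a change on null sets, all four are locally bounded.

\subsection*{Smoothing}
For $s\in\mathrm{GL}_r(\mathbb R)$, formula \eqref{phi} gives
$$
\phi(sxs^T,\,s^{-T}ys^{-1})=(s^{-T}us^{-1},\,svs^T).
$$
Let $\mathrm ds$ be Haar measure on this group and let $\chi$ be a smooth, compactly supported probability density. Put
\begin{align*}
g_W^\chi(w)&=\int g_W(sws^T)\chi(s)\,\mathrm ds=\int g_W(ss^T)\chi(sw^{-1/2})\,\mathrm ds,&&W\in\{X,V\},\\
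g_W^\chi(w)&=\int g_W(s^{-T}ws^{-1})\chi(s)\,\mathrm ds=\int g_W\left((ss^T)^{-1}\right)\chi(sw^{1/2})\,\mathrm ds,&&W\in\{Y,U\}.
\end{align*}
By the first expressions, $(g_W^\chi)$ satisfies \eqref{eq} almost everywhere. By the second, these functions are smooth, so \eqref{eq} holds everywhere. By Theorem \ref{fe}, $(g_W^\chi)$ lies in the linear space of quadruples \eqref{sol} plus constants. This space is finite dimensional, hence closed in $L^1_{\mathrm{loc}}$. As the support of $\chi$ shrinks to $I$, $g_W^\chi\to g_W$ in $L^1_{\mathrm{loc}}$. So $(g_W)$ lies in the same space, and Section \ref{laws} completes the proof.\qed

\section{{\bf Proof of Theorem \ref{YB}}}

By continuity we may take $\alpha,\beta,\gamma$ positive and distinct. For a real variable $\zeta$ put
$$
L_\alpha(x)=\begin{pmatrix}\alpha x&I\\ \zeta I&x^{-1}\end{pmatrix},\qquad\mbox{so that}\qquad\det L_\alpha(x)=(\alpha-\zeta)^r.
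$$
If $(u,v)=\phi^{(\alpha,\beta)}(x,y)$, the identities of Section \ref{inv} give
$$
L_\beta(y)L_\alpha(x)=\begin{pmatrix}\zeta I+\alpha\beta yx&x^{-1}+\beta y\\ \zeta(y^{-1}+\alpha x)&\zeta I+(xy)^{-1}\end{pmatrix}=L_\alpha(u)L_\beta(v).
$$
Let $(x',y',z')$ be the image of $(x,y,z)$ under either of the two compositions in the theorem. Three applications of the last identity yield
$$
L_\gamma(z)L_\beta(y)L_\alpha(x)=L_\alpha(x')L_\beta(y')L_\gamma(z').
$$
It suffices to show that this product, as a function of $\zeta$, determines $(x',y',z')$. At $\zeta=\gamma$ the first two factors on the right are invertible. The kernel of the product is then that of $L_\gamma(z')$, namely $\{(\xi,-\gamma z'\xi):\xi\in\mathbb R^r\}$, and it determines $z'$. Hence $L_\alpha(x')L_\beta(y')$ is determined for $\zeta\ne\gamma$. Its kernel at $\zeta=\beta$ determines $y'$, and the remaining factor gives $x'$.\qed

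\end{document}
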